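\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\boldmath An exact surface of tricritical fixed points for $(2+3)$-spin glasses\unboldmath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the large $N$ renormalization group along the Wigner spectrum for the soft $(2+3)$-spin glass with sextic confinement. For every cut-off $\Lambda\sim N^{-\alpha}$ with $0<\alpha<2/3$, we prove that the quenched effective potential converges to a fixed point given by a renormalized Parisi formula. The proof needs no loop expansion, truncation of vertices or replica trick. The sextic coupling and the cubic disorder are both exactly marginal, so the fixed points form a surface. We locate two of its edges exactly: a Bardeen--Moshe--Bander instability and a replica symmetry breaking threshold. For $\alpha>2/3$ the flow has stopped.
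\end{abstract}
\maketitle

\paragraph{Introduction.}
In three dimensions the sextic coupling of the $O(N)$ model does not flow at $N=\infty$. Pisarski's fixed point is a zero of the first $1/N$ correction to its $\beta$-function \cite{Pisarski}. Bardeen, Moshe and Bander (BMB) showed that the line of fixed points at $N=\infty$ ends at a finite coupling, beyond which a mass is generated \cite{BMB,DKN}. The potentials along this line, and their fate at finite $N$, are now well understood \cite{LMM,Fleming,Yabunaka}.

Lahoche and Ousmane Samary \cite{LOS} noticed that a soft spin glass has the same power counting when it is coarse-grained along the spectrum of its matrix disorder. From a four-loop computation at cut-off $\Lambda\sim N^{-\alpha}$, they found scale dependent lines of zeros of the $\beta$-functions for $\alpha$ between about $2/5$ and $2/3$, in both the $2$-spin and the $(2+3)$-spin models. They left open the nonperturbative problem and the range $\alpha>2/3$, and they expected the BMB instability to be absent. Related studies of this renormalization group (RG) rely on vertex expansions or on the local potential approximation \cite{vertex,quantum}.

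The rigorous results that we know concern other regimes. The free energy of spherical models is known to order $N$ \cite{CS,Talagrand,Chen,BS}. Its fluctuations are known for the soft $2$-spin model with convex confinement, away from criticality \cite{LeeLee}. The overlap of the critical $2$-spin model is known at the microscopic scale, which corresponds to $\alpha=2/3$ \cite{DuHuang}. The RG requires the quenched free energy to precision $o(N\Lambda^{3/2})$, and $N\Lambda^{3/2}$ can be an arbitrarily small power of $N$.

In this letter we reach that precision, with the cubic disorder included. We obtain the full fixed point potentials at finite couplings for all $0<\alpha<2/3$, and we show that the BMB instability does occur.
\medskip

\paragraph{The model.}
For $\phi,\phi'\in\mathbb{R}^N$ we write $x:=|\phi|^2/N$ and $Q:=\phi\cdot\phi'/N$. Let $W$ be a GOE matrix with off-diagonal variance $1/N$, and let
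\begin{equation}
J(\phi):=\frac{1}{N}\sqrt{\frac{\lambda}{3}}\,\sum_{i,j,l}J_{ijl}\,\phi_i\phi_j\phi_l\,,
\end{equation}
where the $J_{ijl}$ are standard Gaussian variables, independent of each other and of $W$. The fields $J(\phi)$ and $\Xi(\phi):=-\frac12\phi\cdot W\phi-J(\phi)$ have covariances $N\eta(Q)$ and $N\xi(Q)$, with
\begin{equation}
\eta(q):=\lambda q^3/3\,,\qquad \xi(q):=q^2/2+\eta(q)\,.
\end{equation}
The equilibrium distribution is proportional to $e^{-H}$, where
\begin{equation}
H(\phi):=\frac12\,\phi\cdot(W+2)\phi+J(\phi)+\frac N6\left[\lambda x^3+g(x-1)^3\right].\label{H}
\end{equation}
The bare sextic coupling is $a:=g+\lambda$, and we always assume confinement, $a>0$.\footnote{In the notation of \cite{LOS}, $a=a_3/(120\sigma^3)$ and $\lambda=\kappa/(120\sigma^3)$. We take Gaussian disorder and keep the terms of $J$ with coinciding indices, so that its law is rotation invariant.} The quadratic and quartic couplings in \eqref{H} have their tricritical values. Indeed, the term $\lambda x^3$ compensates the one-replica average over $J$. The remainder has a triple zero at $x=1$, which is the mean square of the free massless field.

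We call $p_0\le\dots\le p_{N-1}$ the eigenvalues of $W+2$, which play the role of momenta. From now on $\phi_i$ and $J_{ijl}$ are components in the eigenbasis; the $J_{ijl}$ remain standard Gaussian and independent of $W$. The limiting density $\rho_W(p)=\sqrt{p(4-p)}/2\pi$ satisfies $\int\rho_W\,dp/p=1$ and $\int\rho_W\ln p\,dp=1/2$.
\medskip

\paragraph{Scaling and RG.}
We measure momenta from the bottom of the spectrum and suppress the low modes with the regulator
\begin{equation}
\Delta_\Lambda:=\frac12\sum_{i\geq1}R_\Lambda(p_i-p_0)\,\phi_i^2\,,\qquad R_\Lambda(p):=\Lambda D(p/\Lambda)-p\,.
\end{equation}
Here $D$ is any continuous function on $[0,\infty)$ with $D(p)\geq p$, $D(p)=p$ for large $p$, and $\min D=1$. The Litim regulator used in \cite{LOS} is $D=\max(p,1)$. We set
\begin{equation}
\Lambda=c_0N^{-\alpha}\,,\qquad \epsilon:=\sqrt\Lambda\,,\qquad n:=N\Lambda^{3/2}\,,\qquad x=:1+\epsilon t\,,
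\end{equation}
with $c_0>0$ fixed. There are of order $n$ modes below the cut-off. The running potential is the constraint effective potential \cite{OWY} of the lowest mode, in a given sample:
\begin{equation}
V_\Lambda(\phi_0):=-\ln\int\prod_{i\geq1}d\phi_i\;e^{-H-\Delta_\Lambda}\,,\qquad
v_{N}(y):=\frac{V_\Lambda(\sqrt{N\epsilon y}\,)-V_\Lambda(0)}{n}\,.
\end{equation}
The Hamiltonian \eqref{H} does not depend on $\Lambda$. We speak of a fixed point when the dimensionless potential $v_N$ has a finite limit which does not depend on $\Lambda$ either. To describe the relevant directions, we also allow the addition of $N[\mu_1(x-1)+\mu_2(x-1)^2]$ to $H$, with $\mu_1=u_1\Lambda$ and $\mu_2=u_2\sqrt\Lambda$. The term $Ng(x-1)^3/6$ then becomes $nU(t)$, where
\begin{equation}
U(t):=u_1t+u_2t^2+gt^3/6\,.
\end{equation}
Unless stated otherwise, $u_1=u_2=0$. ``With high probability'' (w.h.p.) means with probability tending to one.

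The range $\alpha>2/3$ can be settled at once. The level spacing $1/N$ used in \cite{LOS} is that of the bulk. At the edge, $N^{2/3}(p_1-p_0)$ converges in law to a strictly positive variable \cite{RRV}. Hence for $\alpha>2/3$, w.h.p., the regulator vanishes identically at $\Lambda$ and at all lower scales, and $V_\Lambda=V_0$. No mode is left to integrate out. In the rest of the letter $0<\alpha<2/3$, so that $n$ is a positive power of $N$.

The results involve the edge density $d\rho:=\sqrt p\,dp/\pi$ on $(0,\infty)$ and, for $m>-1$, the loop integrals
\begin{equation}
\ell(m):=\int\left[\ln\frac{D+m}{p}-\frac mp\right]d\rho\,,\qquad G:=\ell'\,,\qquad I_j(m):=\int\frac{d\rho}{(D+m)^j}\,.
\end{equation}
We have $G'=-I_2$ and $I_2'=-2I_3$, so $\ell$ is concave and $G$ is convex. Comparison with $D=p$ gives, for $m\geq0$,
\begin{equation}
I_2\le\frac1{2\sqrt m}\,,\qquad I_3\le\frac1{8m^{3/2}}\,,\qquad G(0)-\sqrt m\le G(m)<-\sqrt m\,.\label{loops}
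\end{equation}
\medskip

\paragraph{Nonperturbative fixed line.}
We first describe the outcome for the $2$-spin model, $\lambda=0$, which is a special case of statements (A) and (B) below. For every $0<a<1$ the potential $v_N$ converges to $v-v(0)$, where
\begin{equation}
v'(y)=m/2\,,\qquad m=at^2\,,\qquad y=t-G(m)\,.\label{pure}
\end{equation}
At $y=0$ this gives $a=m/G(m)^2$. By \eqref{loops}, the dimensionless mass diverges as $a\to1$, whatever the regulator. For the Litim regulator,
\begin{equation}
G(m)=\frac{2}{3\pi(1+m)}-\frac2\pi\left(1+\sqrt m\arctan\sqrt m\right),
\end{equation}
and \eqref{pure} solves $3v-yv'=2/[3\pi(1+2v')]$. Up to normalization, this is the fixed point equation of the three-dimensional $O(\infty)$ model \cite{LMM}. The exact fixed line of the $2$-spin model is therefore the known BMB line.
\medskip

\paragraph{(2+3)-spin glasses.}
With cubic disorder the order parameter is functional. A \emph{trial pair} $(m_0,\zeta)$ consists of a number $m_0>-1$ and the distribution function $\zeta$ of a compactly supported probability measure on $[y,\infty)$. We define $m(q):=m_0+\int_0^q\eta''\zeta$, $A:=\int_0^\infty\eta''(1-\zeta)$, and
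\begin{align}
\cP(m_0,\zeta;t)&:=m_0(t-y)-\ell(m_0)+\int_0^\infty\eta''(q)\,(1-\zeta(q))\left[G(m(q))+q-t\right]dq\,,\label{P}\\
\Psi(t,y)&:=\frac12\inf_{m_0,\zeta}\cP\,,\qquad v(y):=\min_{t\in\mathbb{R}}\left[U(t)-\Psi(t,y)\right].\label{v}
\end{align}
The functional $\cP$ is affine in $t$ with slope $m_0-A$, so $\Psi$ is concave in $t$. We will prove three statements.
\medskip

\noindent\textbf{(A)} \emph{Let $0\le\lambda<1$ and $0<a<1+\lambda$. For all fixed $u_1,u_2$ and $y\geq0$, the minimum in \eqref{v} exists and $v_N(y)\to v(y)-v(0)$ in probability.}
\medskip

\noindent\textbf{(B)} \emph{Suppose moreover that $a\geq\lambda$ and $u_1=u_2=0$. Then $v$ is real analytic and is attained at a replica symmetric pair, meaning that $\zeta$ has a single jump. We have $v'(y)=m/2$, where $(m,t,q)$ is the unique solution with $q\geq0$ of}
\begin{equation}
m=gt^2+\lambda q^2\,,\qquad t=q+G(m)\,,\qquad y=q-\lambda q^2I_2(m)\,.\label{RS}
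\end{equation}
\emph{Different couplings $(a,\lambda)$ in this range give different potentials.}
\medskip

\noindent\textbf{(C)} \emph{Let $a>\lambda$, and suppose that $a>1+\lambda$ or $\lambda>1$. Then $\liminf\Lambda\,\E v_N(y)>0$ for every $y>0$. The mean dimensionless potential thus diverges.}
\medskip

The limit in (A) depends on neither $\alpha$ nor $c_0$. Each $(a,\lambda)$ therefore defines a fixed point, and by (B) these form a two-dimensional surface. The couplings $\mu_1,\mu_2,a,\lambda$ have the exact dimensions $1,\frac12,0,0$. In particular nothing happens at $\alpha=2/5$ at this order. The terms kept in the $\beta$-functions of \cite{LOS} have sizes $\Lambda$ and $1/n$, and their integrals over $\ln\Lambda$ between any two of our scales tend to zero. Their zeros describe cancellations between vanishing corrections and do not select the limiting couplings.

We begin with the variational problem, for $\lambda<1$. Take $\bar q$ beyond the support of the measure. Since $m'=\eta''\zeta$, an integration by parts gives
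\begin{equation}
\cP=\int_0^{\bar q}\left[\eta''\,(G(m)+q-t)+m\,\one_{q>y}\right]dq-\ell(m(\bar q))+m(\bar q)(t-\bar q)\,,
\end{equation}
which is convex in the function $m(\cdot)$. Consider the pair $m_*=\mu+\lambda q_*^2$, $\zeta_*=\one_{q\geq q_*}$, with $\mu>-1$ and $q_*\geq y$. The tangent inequality at this pair reads
\begin{equation}
\cP(m_0,\zeta;t)\geq\cP(m_*,\zeta_*;t)+\chi(0)(m_0-m_*)+\int_y^\infty\eta''\chi\,(\zeta-\zeta_*)\,dq\,.\label{tangent}
\end{equation}
Here $\chi(q):=t-q-G(\mu+\lambda q^2)$ for $q\geq q_*$, and $\chi$ is continued to $q<q_*$ by $\chi'=\eta''I_2(m_*)-\one_{q>y}$. Choose first $q_*=y$, and $\mu>0$ so large that $\chi(0)\geq2$. By \eqref{loops}, $-\chi(q)\geq(1-\sqrt\lambda)q-C$, and therefore
\begin{equation}
\cP\geq m_0+A-C\,.\label{coercive}
\end{equation}
Thus $\Psi$ is finite, and continuous in $t$.

We now prove (B), taking the existence of the minimum from (A). For $\mu\geq0$, \eqref{loops} gives $2\lambda qI_2(\mu+\lambda q^2)\le\sqrt\lambda$. For $-1<\mu<0$ the bound is multiplied by at most $(1+\mu)^{-2}$, because $D\geq1$, so it stays below one for $\mu$ slightly negative. For all such $\mu$ the equation $q-\lambda q^2I_2(\mu+\lambda q^2)=y$ has a unique root $q_*\geq y$, continuous in $\mu$. At $t=t_\mu:=q_*+G(m_*)$ we have $\chi(0)=\chi(q_*)=0$, and $\chi$ decreases on $[y,\infty)$. By \eqref{tangent} the pair $(m_*,\zeta_*)$ is optimal, and its slope $\mu$ is a supergradient of $2\Psi$ at $t_\mu$.

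If $t$ minimizes $gt^3/6-\Psi$, then $\mu:=gt^2\geq0$ is a supergradient of $2\Psi$ at $t$. Concavity gives $t_{\mu+\delta}\le t\le t_{\mu-\delta}$ for small $\delta>0$, hence $t=t_\mu$. This proves \eqref{RS}, and
\begin{equation}
2v=(gt^3+\lambda q^3)/3-m(t-y)+\ell(m)\,.\label{vRS}
\end{equation}

For uniqueness, note that $0\le g<1$ and $1+2gtI_2(m)\geq1-\sqrt g$. The first two equations of \eqref{RS} thus determine $t$ and $m$ as analytic functions of $q$, with
\begin{equation}
\frac{dm}{dq}=\frac{2(gt+\lambda q)}{1+2gtI_2}\,,\qquad \frac{dy}{dq}=1-2\lambda qI_2+2\lambda q^2I_3\,\frac{dm}{dq}\,.
\end{equation}
If $dm/dq\geq0$, then $dy/dq\geq1-\sqrt\lambda$. Otherwise set $c_1:=-gt/\sqrt m$ and $c_2:=\lambda q/\sqrt m$. Then $c_2<c_1\le\sqrt g$ and $\lambda q^2/m\le1-c_1^2$, so that \eqref{loops} gives
\begin{equation}
\frac{dy}{dq}\geq1-c_2-\frac{(1-c_1^2)(c_1-c_2)}{2(1-c_1)}\geq1-c_1\geq1-\sqrt g\,.
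\end{equation}
The solution is therefore unique and analytic in $y$, and differentiating \eqref{vRS} gives $v'=m/2$. At $y=0$ we have $q=0$ and $g=m/G(m)^2$, so $v'(0)$ determines $g$. Expanding \eqref{RS} at fixed $g$ gives $v=v|_{\lambda=0}+\lambda y^3/6+\mathcal{O}(y^4)$, so $v'''(0)$ then determines $\lambda$. This proves (B).
\medskip

\paragraph{Ultraviolet bounds.}
This paragraph and the next two prove (A). We first show that $x-1$ and $Q$ may be restricted to be of order $\epsilon$. We then solve a spin glass made of $\mathcal{O}(n)$ low modes. Finally we show that the couplings involving the other modes may be annealed.

The standard net bound on the norm of a Gaussian tensor gives, w.h.p., $|\nabla J|\le C\sqrt N\,x$ for all $\phi$; also $\|W\|\le3$. Let $\mathcal N:=(2\pi)^{N/2}e^{-N/4}$. Since $a>0$, the region $x>C_0$ contributes at most $e^{-N}\mathcal N$ to our integrals if $C_0$ is large, and we discard it. For bounded $x$, moving $\phi_0$ by $1/N$ changes $H$ by $o(1)$. Powers of $N$ are $e^{o(n)}$, so we may replace the pinning of $\phi_0$ by an integral over the slab $\mathcal A:=\{0\le\phi_0-\sqrt{N\epsilon y}\le1/N\}$. Define
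\begin{equation}
d\nu:=e^{\Xi(\phi)-N\xi(x)/2}\;e^{N(x-1)^2/4}\;\frac{e^{-|\phi|^2/2}\,d\phi}{(2\pi)^{N/2}}\,,\qquad d\nu_\Lambda:=e^{-\Delta_\Lambda}d\nu\le d\nu\,.
\end{equation}
Then $e^{-H}d\phi=\mathcal Ne^{-nU(t)}d\nu$, and it suffices to prove that
\begin{equation}
\frac1n\ln\int_{\mathcal A}e^{-nU(t)}d\nu_\Lambda\longrightarrow-v(y)\quad\text{in probability.}\label{goal}
\end{equation}

We cover $x\le C_0$ by the $\mathcal{O}(N)$ shells $S_x:=\{\,\bigl||\phi|^2-Nx\bigr|\le3\}$, with $Nx$ a positive integer, and put $s:=x-1$. Kahane's inequality \cite{Kahane} states that, for a centered continuous Gaussian field $Y$ on a compact set, a finite measure $\sigma$ and $0<\theta<1$, the moment $\E(\int e^{Y-\E Y^2/2}d\sigma)^\theta$ can only decrease when the covariance increases pointwise. Given $q\geq0$, let $h:=\xi'(q)$ and $\vartheta:=qh-\xi(q)$. Then
\begin{equation}
\xi(Q)+\vartheta-hQ=(Q-q)^2\left[\tfrac12+\tfrac\lambda3(Q+2q)\right]\geq0\quad\text{if } Q+2q\geq-\tfrac32\,.
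\end{equation}
This condition holds on $S_x\times S_x$ in both applications below. We compare $\Xi+\sqrt{N\vartheta}\,z_0$ with $\sqrt h\,z\cdot\phi$, where $z_0$ and $z$ are independent standard Gaussians. For $b>\theta h$, we then insert $e^{(b-1-h)(Nx-|\phi|^2)/2}$, which is of order one on $S_x$, and extend the integral to $\mathbb{R}^N$. Two Gaussian integrations give, for any fixed vector $w$,
\begin{multline}
\frac1{\theta N}\ln\E\left(\int_{S_x}e^{w\cdot\phi}d\nu\right)^{\theta}\le\frac{s^2}4+\frac12\Big[(1-\theta)\vartheta+(b-1-h)x-\ln b\\
-\frac1\theta\ln\Big(1-\frac{\theta h}b\Big)+\frac{|w|^2/N}{b-\theta h}\Big]+\mathcal{O}(1/N)\,.\label{frac}
\end{multline}

\emph{Radius.} For $s>0$ take $w=0$, $b=1$ and $q=s$. The main term on the right of \eqref{frac} is $-\lambda s^3/6+\mathcal{O}(\theta s^3)$. For all $s$, the Chernoff bound for $|\phi|^2$ also gives $\E\nu(S_x)\le Ce^{Ns^3/6}$, because
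\begin{equation}
F_0(x):=s^2/4+(\ln x-s)/2\le s^3/6\,.\label{F0}
\end{equation}
Fix $\theta$ small and apply Markov's inequality to each shell. W.h.p., $e^{-Ngs^3/6}\nu(S_x)$ is at most $e^{-aNs^3/12}$ for all $s\geq\epsilon$, and at most $e^{-(1-g)N|s|^3/12}$ for all $s\le-\epsilon$. Since $a>0$ and $g<1$, the region $|t|>T$ contributes at most $e^{-cnT^3}$ to the integral in \eqref{goal} when $T$ is large.

\emph{Overlap.} We adapt to the scale $\epsilon$ the restriction to typical points of Huang and Sellke \cite{HS}. Define the bad set
\begin{equation}
\mathcal B_x:=\left\{\phi\in S_x:\ \nu(\phi'\in S_x:|Q|>L\epsilon)>e^{-Mn}\right\}.
\end{equation}
We claim that for all $M,T>0$ there is an $L$ such that, for large $N$,
\begin{equation}
\sum_{|x-1|\le T\epsilon}\E\,\nu(\mathcal B_x)\le e^{-Mn}\,.\label{bad}
\end{equation}
By the Gaussian shift formula, $\E\nu(\mathcal B_x)=\int_{S_x}\mathbb{P}_\phi(\phi\in\mathcal B_x)\,\E\nu(d\phi)$, where under $\mathbb{P}_\phi$ the measure $\nu(d\phi')$ is multiplied by $e^{N\xi(Q)}$. Cut the region $|Q|>L\epsilon$ into $\mathcal{O}(N)$ slices $\pm Q\in[q,q+1/N]$, with $L\epsilon\le q\le2$. On such a slice $e^{N\xi(Q)}\le Ce^{-N\vartheta\pm h\phi\cdot\phi'}$. We apply \eqref{frac} with $w=\pm h\phi$ and $b=1+h-s$. The $\theta$-th moment of the weight of the slice is at most $Ce^{\theta N\mathcal E}$, where
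\begin{equation}
\mathcal E(q,s,\theta)=\frac{s^2}4+\frac12\left[-(1+\theta)\vartheta-sx-\ln b-\frac1\theta\ln\Big(1-\frac{\theta h}b\Big)+\frac{h^2x}{b-\theta h}\right].
\end{equation}
This function is smooth on $[0,2]\times[-\frac14,\frac14]\times[0,\frac12]$. Using $\vartheta=h^2/2+\mathcal{O}(q^3)$, the bracket equals $-s^2/2$ up to terms of third order in $(q,s)$, for every $\theta$. Hence for $|s|\le q$,
\begin{equation}
\mathcal E(q,s,\theta)\le\mathcal E(q,0,0)+C(\theta q^3+|s|q^2)\,.
\end{equation}
Moreover $2\mathcal E(q,0,0)=h-\ln(1+h)-\vartheta$, and
\begin{equation}
\partial_q\mathcal E(q,0,0)=-\frac{\xi''(q)\,q^2\,(1-\lambda+\lambda q)}{2(1+h)}\,.
\end{equation}
Since $\lambda<1$, we get $\mathcal E\le-cq^3$ when $\theta$ and $T/L$ are small. Subadditivity of the $\theta$-th power and Markov's inequality give $\mathbb{P}_\phi(\phi\in\mathcal B_x)\le CNe^{-\theta n(cL^3-M)}$. As $\E\nu(S_x)\le Ce^{nT^3/6}$, the claim \eqref{bad} follows for large $L$.
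\medskip

\paragraph{Low and high modes.}
Fix a large $K$ such that $D(p)=p$ for $p\geq K/2$. Below, $N\to\infty$ at fixed $K$, and the constants $C$ do not depend on $K$. We call \emph{low} the modes $i\le k:=\lfloor n\rho([0,K])\rfloor$, and \emph{high} the others. For the low modes we set $\psi_i:=\epsilon\phi_i$ and $X:=|\psi|^2/n$. For the high modes we set $|\phi_>|^2=:N(1+\epsilon\tau)$, so that $t=X+\tau$.

Write $J=J_<+J_>$, where $J_<$ contains only low modes and has covariance $n\eta(\psi\cdot\psi'/n)$. Let $\E_>$ be the average over the couplings in $J_>$.\footnote{Averaging over all higher order couplings at fixed quadratic part is used in the replica symmetric phase in \cite{HMP}. Here the cubic couplings between low modes must stay quenched.} On $\mathcal A$ the averaged measure factorizes, $\E_>\nu_\Lambda=\nu_<\otimes\nu_>$. Up to a factor $e^{o(n)}$ from the mode $\phi_0$,
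\begin{equation}
d\nu_<=e^{-J_<-n\eta(X)/2}\prod_{i=1}^ke^{-D_i\psi_i^2/2}\frac{d\psi_i}{\sqrt{2\pi}}\,,\qquad
d\nu_>=\frac{e^{N/4}}{\Lambda^{k/2}}\prod_{i>k}e^{-p_i\phi_i^2/2}\frac{d\phi_i}{\sqrt{2\pi}}\,,
\end{equation}
with $\psi_0^2/n\to y$ and $D_i=D((p_i-p_0)/\Lambda)+p_0/\Lambda$. We split the loop integral in the same way, $\ell_<(m):=\int_0^K\ln(D+m)\,d\rho$ and $\ell_>:=\ell-\ell_<$, with derivatives $G_<$ and $G_>$. The function $\ell_>$ extends to $m>-K$, and
\begin{equation}
G_>(0)=-2\sqrt K/\pi\,,\qquad 0\le-G_>'(m)\le C/\sqrt K\quad\text{for } m\geq-K/2\,.\label{flat}
\end{equation}

Eigenvalue rigidity \cite{EYY} states that, for any $\delta>0$, w.h.p.\ every $p_i$ is within $N^{-2/3+\delta}\min(i+1,N-i)^{-1/3}$ of the corresponding quantile of $\rho_W$. Hence $p_0/\Lambda\to0$, and $n^{-1}\sum_{i\le k}\delta_{p_i/\Lambda}$ converges to $\rho$ on $[0,K]$. Also, $\sum_{i>k}\ln(p_i+\Lambda m)$ differs from its Wigner integral by $\mathcal{O}(N^\delta\ln N)$, which is $o(n)$ for small $\delta$. With the two integrals of $\rho_W$ quoted earlier, we obtain
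\begin{equation}
\frac2n\ln\int e^{-nm\tau/2}\,d\nu_>\longrightarrow-\ell_>(m)\,,\qquad m>-K\,.\label{high}
\end{equation}

Let $\cP_<$ be the functional \eqref{P} with $(\ell,G)$ replaced by $(\ell_<,G_<)$. We claim that the density of $X$ under $\nu_<$ is $e^{nF_<(X)+o(n)}$, locally uniformly in $X>y$, where
\begin{equation}
2F_<(X)=\inf_{m_0,\zeta}\cP_<(m_0,\zeta;X)\,.\label{low}
\end{equation}
Cut $[0,K]$ into finitely many intervals, of masses $\rho_j$, and replace $D$ by a constant $D_j$ on each. Fix the norm of each block of modes, $|\psi^{(j)}|^2=n\rho_jx_j$, with $\sum_j\rho_jx_j=X-y$. Apart from a constant of order $\sqrt n$, $J_<$ is then a multi-species spherical spin glass, whose covariance is convex for nonnegative overlaps. By the Parisi formula of Bates and Sohn \cite[Theorem 1.3]{BS}, $2/n$ times the logarithm of the uniform average of $e^{-J_<}$ converges to\footnote{Their functional contains a monotone path $\Phi=(\Phi^j)$ of species overlaps. Put $q=y+\sum_j\rho_jx_j\Phi^j$. Their $\xi^j$ is then $x_j\eta'(q)$, their $\theta$ is $[(q-y)\eta'(q)-\eta(q)+\eta(y)]/\sum_j\rho_j$, and their $b^j$ is our $x_jb_j$. The path only reparametrizes $q$ and drops out.}
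\begin{equation}
\inf_{\zeta,\;b_j>d(0)}\left\{\sum_j\rho_j\left[x_jb_j-1-\ln(x_jb_j)+\int_0^X\frac{\eta''(q)\,dq}{b_j-d(q)}\right]-\int_y^X(q-y)\,\eta''\zeta\,dq\right\}.
\end{equation}
Here $\zeta$ is the distribution function of a probability measure on $[y,X]$, and $d(q):=\int_q^X\eta''\zeta$. The volumes of the spheres and the deterministic weights add $\sum_j\rho_j(1+\ln x_j-D_jx_j)-\eta(X)$. By the tensor norm bound, $J_</n$ is w.h.p.\ uniformly Lipschitz in $\psi/\sqrt n$ on bounded sets. The convergence is thus locally uniform in the radii, and Laplace's method tells us to maximize over the $x_j$.

The resulting expression is affine in $(x_j)$, which ranges over a simplex, and convex in $((b_j),\zeta)$. By the minimax theorem \cite{Fan} we may maximize first. This turns $\sum_j\rho_jx_j(b_j-D_j)$ into $(X-y)b$, with $b:=\max_j(b_j-D_j)$. The other terms decrease in each $b_j$, so it is optimal to take $b_j=D_j+b$. With $m(q)=b-d(q)$, we are left with the infimum of
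\begin{equation}
(X-y)b-\ell_<(b)+\int_0^X\eta''G_<(m(q))\,dq-\int_y^X(q-y)\,\eta''\zeta\,dq-\eta(X)\,.\label{reduced}
\end{equation}
This equals $\cP_<(m_0,\zeta;X)$, because $b=m_0+\int_0^X\eta''\zeta$, $\ell_<(b)=\ell_<(m_0)+\int_0^X\eta''\zeta\,G_<(m)$ and $\eta(X)=\int_0^X(X-q)\eta''$. Allowing mass beyond $X$ does not lower the infimum, since the integrand of $\cP_<$ is nonnegative for $q>X$. Finally, both the free energy and the infimum of \eqref{reduced} decrease with $D$, and they shift by $\mathcal{O}(\delta X)$ under $D\to D+\delta$. Refining the partition proves \eqref{low}.
\medskip

\paragraph{The quenched limit.}
\emph{Upper bound.} Fix $t_0$ and a trial pair, and let $m_1:=m_0-A$. On $|t-t_0|\le\delta$ we have $1\le e^{-nm_1(X+\tau-t_0)/2+n|m_1|\delta/2}$. We insert this factor and integrate freely over $X$ and $\tau$. Values of $X$ near $y$ have negligible volume. Large values are suppressed by $\eta(X)$ if $\lambda>0$, and by $m_1=m_0>-1$ if $\lambda=0$. Since $\cP_<$ is affine in $X$ with slope $m_1$, \eqref{high} and \eqref{low} give, for large $K$,
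\begin{equation}
\frac2n\ln\E_>\nu_\Lambda(\mathcal A\cap\{|t-t_0|\le\delta\})\le\cP_<(m_0,\zeta;t_0)-\ell_>(m_1)+|m_1|\delta+o(1)\,.
\end{equation}
By \eqref{flat}, for this fixed pair,
\begin{equation}
\cP_<-\ell_>(m_1)-\cP=\ell_>(m_0)-\ell_>(m_0-A)-\int_0^\infty\eta''(1-\zeta)\,G_>(m(q))\,dq=\mathcal{O}(K^{-1/2})\,.
\end{equation}
Choose the pair nearly optimal, then $K$ large and $\delta$ small. Markov's inequality removes $\E_>$, and finitely many such intervals cover $[-T,T]$. Together with the bound on the radius, this shows that the left side of \eqref{goal} is at most $\sup_t(\Psi-U)+o(1)$.

\emph{First moment.} For the lower bound we fix $t$ and take $X:=t+2\sqrt K/\pi=t-G_>(0)$. By \eqref{high}, $\tau$ concentrates at $G_>(0)$ under the normalized $\nu_>$. Some unit interval of values of $|\phi_>|^2$, with $\tau=G_>(0)+o(1)$, therefore has probability at least $1/N$. Let $\mathcal S$ be the part of $\mathcal A$ where $|\phi_>|^2$ lies in this interval and $|\phi_<|^2\in[N\epsilon X,N\epsilon X+1]$. It is contained in a shell $S_x$ with $x=1+\epsilon(t+o(1))$, and $\bar Z:=\E_>\nu_\Lambda(\mathcal S)$ satisfies
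\begin{equation}
\frac2n\ln\bar Z\longrightarrow2F_<(X)-\ell_>(0)=\inf\cP_K\,.
\end{equation}
Here $\cP_K$ is \eqref{P} built from $\ell_K(m):=\ell_<(m)+\ell_>(0)+mG_>(0)$ and $G_K:=\ell_K'$.

By \eqref{flat} we have $|\ell_K-\ell|\le Cm^2/\sqrt K$, $|G_K'-G'|\le C/\sqrt K$ and $G_K\geq G-C/\sqrt K$ for all $m>-1$, and $G_K\geq G$ for $m\geq0$. The proof of \eqref{coercive} thus applies to $\cP_K$, uniformly in large $K$. Nearly optimal pairs for $\cP_K$ then have bounded $m_0$ and $A$, and for such pairs $\cP_K\geq\cP-C/\sqrt K$. Hence
\begin{equation}
n^{-1}\ln\bar Z\geq\Psi(t,y)-CK^{-1/2}-o(1)\,.\label{first}
\end{equation}

\emph{Second moment.} Take $M=|\Psi(t,y)|+3$ and $T=|t|+1$ in \eqref{bad}. The resulting $L$ does not depend on $K$, which is the key point. For large $K$ we have, w.h.p.\ in $(W,J_<)$, both $\bar Z\geq e^{-(M-2)n}$ and $\E_>\nu(\mathcal B_x)\le e^{-(M-1)n}$. Thus $Z':=\nu_\Lambda(\mathcal S\setminus\mathcal B_x)$ satisfies $\E_>Z'\geq\bar Z/2$. Write $Q=\epsilon q$ and $\phi_>\cdot\phi_>'=N\epsilon r$. By the definition of $\mathcal B_x$,
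\begin{equation}
\E_>Z'^2\le e^{-Mn}\bar Z+\bar Z^2\left\langle\one_{|q|\le L}\;e^{n[\eta(q)-\eta(q-r)]}\right\rangle_{\mathcal S},
\end{equation}
where the bracket averages over two independent samples of the normalized $\nu_<\otimes\nu_>$ on $\mathcal S$. The Cauchy--Schwarz inequality gives $|q-r|\le X+o(1)$. As $2/\pi<2/3$, for large $K$ the condition $|q|\le L$ implies $|r|\le\frac23\sqrt K$, and
\begin{equation}
\eta(q)-\eta(q-r)\le L^2|r|+Lr^2+|r|^3/3\le L^2|r|+\sqrt K\,r^2/4\,.
\end{equation}
Dropping the constraints on $|\phi_>|^2$ and $|\phi_>'|^2$ costs a factor $N^2$. For the free Gaussian high modes and $|m|\le2K/3$,
\begin{equation}
\frac1n\ln\langle e^{nmr}\rangle\longrightarrow-\frac12\int_K^\infty\ln\left(1-\frac{m^2}{p^2}\right)d\rho\le\frac{m^2}{2\sqrt K}\,,
\end{equation}
where we used $-\ln(1-z)\le3z/2$ on $[0,4/9]$. The choice $m=\sqrt K\,r$ shows that the large deviation rate of $r$ is at least $\sqrt K\,r^2/2$ in the required range. Since $L^2|r|-\sqrt K\,r^2/4\le L^4/\sqrt K$, we get $\E_>Z'^2\le\bar Z^2e^{nL^4/\sqrt K+o(n)}$. By the Paley--Zygmund inequality, the set $\Omega$ of couplings $J_>$ for which $Z'\geq\bar Z/4$ has probability at least $e^{-2nL^4/\sqrt K}$.

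\emph{Concentration.} We conclude with a convexity argument of Talagrand \cite{book}. By Gaussian concentration, w.h.p.\ $J_>$ is within Euclidean distance $3L^2K^{-1/4}\sqrt n$ of some $J_>^*\in\Omega$. Freeze the set $\mathcal T:=\mathcal S\setminus\mathcal B_x$ at its value for $J_>^*$. The function $f(J_>):=\ln\nu_\Lambda(\mathcal T)$ is convex, and $|\nabla f|^2\le N\langle\eta(Q)\rangle_{\mathcal T}$, the Gibbs average being restricted to $\mathcal T$. At $J_>^*$ the pairs with $|Q|>L\epsilon$ have Gibbs weight at most $e^{-Mn}/Z'\le4e^{-2n}$, so $|\nabla f|^2\le nL^3$ there. The tangent inequality at $J_>^*$ gives, w.h.p.,
\begin{equation}
\ln\nu_\Lambda(\mathcal S)\geq f(J_>)\geq\ln(\bar Z/4)-3L^{7/2}K^{-1/4}\,n\,.
\end{equation}
We use \eqref{first} and let $K\to\infty$. Every neighborhood of $t$ thus contributes at least $e^{n[\Psi(t,y)-U(t)]-o(n)}$ to the integral in \eqref{goal}. Comparison with the bound on the radius shows that $U-\Psi\to\infty$ as $|t|\to\infty$, so the minimum in \eqref{v} exists. Taking $t$ at this minimum proves \eqref{goal}, and hence (A).
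\medskip

\paragraph{Edges of the fixed surface.}
It remains to prove (C), where $g>0$. Differentiating $V_\Lambda$ and integrating by parts in $J$ gives the exact identity
\begin{equation}
2\Lambda\,\E v_N'(y)=\E\left\langle p_0+g(x-1)^2+\lambda Q^2\right\rangle,\label{SD}
\end{equation}
where the bracket is the regulated Gibbs average with $\phi_0$ pinned. This is the finite $N$ form of the first equation of \eqref{RS}. We have $\E p_0\to0$, and the moments of $x$ are bounded because $a>0$. If (C) failed, the right side of \eqref{SD} would tend to zero along a sequence with $y$ bounded. Along that sequence $x\to1$ and $\lambda Q^2\to0$. We show that this is impossible.

For bounded $x$, the regulator and the pinned mode change the energy by $o(N)$. Moreover $p_1,\dots,p_{N-1}$ are uniformly within $o(1)$ of the momenta of the model with $N-1$ spins. The shell $S_x$ therefore has relative weight $\exp N[F(x)-g(x-1)^3/6+o(1)]$, where $F$ is given by the Crisanti--Sommers formula for the mixture $q\mapsto\xi(xq)$ \cite{CS,Talagrand,Chen}. We have $F\le F_0$, with $F_0$ as in \eqref{F0}. By Talagrand's criterion \cite{Talagrand}, the minimizing overlap measure is $\delta_0$, and $F=F_0$, exactly when
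\begin{equation}
\xi(xq)+q+\ln(1-q)\le0\quad\text{for all } q\in[0,1)\,.\label{criterion}
\end{equation}

Suppose that $\lambda\le1$ and $g>1$. Then \eqref{criterion} holds for all $x\le1$. The derivative of $F_0-g(x-1)^3/6$ is $(x-1)^2(1/x-g)/2$, so the Gibbs measure concentrates at $x=1/g\neq1$. This is the required contradiction. By \eqref{SD}, a mass of at least $(g-1)^2/g$ survives as $\Lambda\to0$, which is the BMB phenomenon. The model remains stable, but it loses scale invariance.

Suppose now that $\lambda>1$. At $x=1$ the left side of \eqref{criterion} is $(\lambda-1)q^3/3+\mathcal{O}(q^4)$, so replica symmetry is broken, and the minimizing measure has a third moment $\omega>0$. Multiply $J$ by $1+\delta$ and keep this measure as a trial measure. The free energy at $x=1$ increases by at most $\delta\lambda(1-\omega)/3+\mathcal{O}(\delta^2)$. If $x\to1$, the Chernoff bound therefore gives $-J/N\le\lambda(1-\omega)/3+o(1)$ under the Gibbs measure. On the other hand, integration by parts gives $\E\langle-J\rangle/N=\lambda\,\E\langle x^3-Q^3\rangle/3\to\lambda/3$. This contradiction proves (C).
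\medskip

\paragraph{Conclusion.}
For $0\le\lambda<1$ and $0<a<1+\lambda$, the tricritical $(2+3)$-spin glass sits at an RG fixed point at all scales $\Lambda\sim N^{-\alpha}$ with $0<\alpha<2/3$. Its potential is given by \eqref{v}, and for $a\geq\lambda$ by the three equations \eqref{RS}. This part of the surface ends at the BMB edge $a=1+\lambda$, which the disorder shifts linearly, and at the glassy edge $\lambda=1$. Neither edge depends on the regulator. For $\alpha>2/3$ there is no flow left.

We have not treated the edges themselves, the region $\lambda>1$ with $a\le\lambda$, or non-Gaussian disorder. For $a<\lambda<1$ we have not determined whether the optimal pair in \eqref{v} is always replica symmetric. The corrections of order $1/n$, and the borderline $\alpha=2/3$ where $n$ stays finite, are also outside the present analysis.

\end{document}
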